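\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LG}{\mathfrak{g}}
\newcommand{\LN}{\mathfrak{n}}
\newcommand{\LT}{\mathfrak{t}}
\newcommand{\LTd}{\mathfrak{t}^{*}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dt}{\widetilde{\mathcal{D}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bA}{\mathbb{A}}
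\newcommand{\bI}{\mathbb{I}}
\newcommand{\Wext}{\widetilde{W}}
\newcommand{\Waff}{W^{\mathrm{aff}}}
\newcommand{\dg}{\mathrm{deg}}
\newcommand{\nd}{\mathrm{nondeg}}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\md}{\text{-}\mathrm{mod}}
\newcommand{\bimod}{\text{-}\mathrm{bimod}}
\newcommand{\coarse}{\LTd/\!/\Wext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\oblv}{oblv}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\colim}{colim}

\title{Nondegenerate $G$-Categories via Beilinson--Bernstein Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gannon's classification of the nondegenerate categorical representations of a reductive group, including both monoidal equivalences behind it. The proof is built on one computation: the composite of global sections and localization acts on Whittaker $\D$-modules on the flag variety by the bimodule of functions on $\LTd\times_{\LTd/\!/W}\LTd$. We use neither the Gelfand--Graev action, nor Soergel's Endomorphismensatz, nor any description of the bi-Whittaker category.
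\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main Results}
Gannon \cite{Gan22a} showed that a generic part of the categorical representation theory of a reductive group is governed by the action of the extended affine Weyl group on the dual Cartan subalgebra. We deduce his theorem from classical facts about $\LG$-modules.

Let $G$ be a split connected reductive group over a field $k$ of characteristic zero. Fix opposite Borel subgroups $B=TN$ and $TN^-$ and a nondegenerate character $\psi$ of $N^-$. Write $W$ for the Weyl group and $X\supseteq\Z\Phi$ for the character and root lattices. Let $\widetilde G\to G$ be the finite cover $Z(G)^\circ\times[G,G]^{\mathrm{sc}}$, with character lattice $\widetilde X$. For a simple root $\alpha$, let $P_\alpha\subseteq\widetilde G$ be the corresponding rank one parabolic, and put $Q_\alpha:=[P_\alpha,P_\alpha]$.

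\begin{Definition}\label{def:nondeg}
A $G$-category $\cC$ is \emph{nondegenerate} if $\cC^{Q_\alpha}=0$ for all simple roots $\alpha$.
\end{Definition}

For simply connected $G$ this is \cite[Definition 1.1]{Gan22a}. For every $G$, it is equivalent to asking that the Hecke category act through the nondegenerate quotient defined below; see Corollary \ref{cor:nondeg}.

The groups $\Waff:=\Z\Phi\rtimes W\subseteq\Wext:=X\rtimes W$ act on $\LTd$, and we write $t_\mu$ for translation by $\mu$. Let $\bar x$ be the class of $x\in\Wext$ in $\Omega:=\Wext/\Waff=X/\Z\Phi$. The \emph{graph} of $x$ is
\[\Gamma_x:=\{(\bar x,x\lambda,\lambda)\}\subseteq\Omega\times\LTd\times\LTd.\]
For finite $S\subseteq\Wext$, let $\Gamma_S$ be the reduced union of the graphs of the elements of $S$. The ind-scheme $\Gamma:=\colim_S\Gamma_S$ is a groupoid over $\LTd$, so $\IndCoh(\Gamma)$ is monoidal under convolution. The \emph{coarse quotient} $\coarse$ of \cite{Gan22b} is the quotient by this groupoid, so that $\Gamma=\LTd\times_{\coarse}\LTd$.

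\begin{Theorem}[{\cite[Theorem 1.2]{Gan22a}}]\label{thm:classification}
The 2-category of nondegenerate $G$-categories is equivalent to the 2-category of $\IndCoh(\Gamma)$-module categories.
\end{Theorem}

In each of $\D(N\backslash G/N)$ and $\D(N\backslash G/N)^{T\times T,w}$, the \emph{degenerate} subcategory is the one generated under colimits by the bounded below objects whose left $(N^-,\psi)$-average vanishes. The subscript `nondeg' denotes the quotient by it. The full form of the classification is as follows.

\begin{Theorem}[{\cite[Theorem 1.14]{Gan22a}}]\label{thm:monoidal}
Convolution and the $t$-structure descend to both quotients, and there are monoidal equivalences, $t$-exact up to a shift,
\begin{align}
\D(N\backslash G/N)^{T\times T,w}_{\nd}&\simeq\IndCoh(\Gamma),\label{eq:first}\\
\D(N\backslash G/N)_{\nd}&\simeq\IndCoh(\LTd/X\times_{\coarse}\LTd/X).\label{eq:second}
\end{align}
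\end{Theorem}

\subsection{Survey of Known Results}
The only earlier proof that we know is Gannon's. It begins by identifying the bi-Whittaker category monoidally with $\IndCoh(\coarse)$, refining theorems of Ginzburg \cite{Gin18} and Lonergan \cite{Lon18}. That step uses a categorical Gelfand--Graev action \cite{Gan23}, Soergel's Endomorphismensatz \cite{Soe90} at every field-valued point, criteria for descent to the coarse quotient \cite{Gan22b}, and a symmetric monoidal derived Mellin transform. The two sides of \eqref{eq:first} are then compared inside a category of $\IndCoh(\coarse)$-linear endofunctors, which requires controlling totalizations there.

None of these steps occurs below. From \cite{Gan22a,Gan22b,Gan23} we take the definitions of the objects in the two theorems, and no lemmas. Our inputs from representation theory are the localization theorem and Kostant's description of Whittaker modules. Like Gannon, we also use the Morita equivalence of \cite{BZGO20} to pass from Theorem \ref{thm:monoidal} to Theorem \ref{thm:classification}. We do not reprove the results of \cite{Gan22a} on bi-Whittaker and very central $\D$-modules.

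\subsection{Idea of the Proof}
Put $R:=\Sym(\LT)$. The Hecke category acts on Whittaker $\D$-modules on the flag variety, which are just $R$-modules. This gives a monoidal functor $\bV$ to $R$-bimodules. The Hecke category also contains the composite $\Xi$ of global sections and localization, and Kostant's theorem immediately gives
\[\bV(\Xi)=R\otimes_{R^W}R.\]
The twists of $\Xi$ by line bundles then do three jobs. They are compact generators with free images, which makes the right adjoint of Whittaker averaging exact. They determine $\bV$ at the generic point of $\LTd$. Finally, their images contain every crossing of two graphs in codimension one. The first fact says that the comonad of Whittaker averaging is flat, and a flat module is determined in codimension one. This identifies the hearts in \eqref{eq:first}. The monoidal structures are then recovered from an ordinary category of bimodules.

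Several ingredients have earlier sources. Comparing comonads on $R$-modules, and testing on field-valued points, are ideas from \cite{Gan22a,Gan23}. The object $\Xi$ is the Weyl sheaf of Ben-Zvi and Nadler \cite{BZN12}. The Whittaker description of Soergel's functor appears in \cite{Bac97,BY13}. Reduction to codimension one is a familiar device in Soergel theory; see \cite{BF08}, and especially Taylor's proof of a universal Endomorphismensatz in the Betti setting \cite{Tay23}. The exactness statements of Section \ref{sec:whittaker} go back to \cite{BBM04} and \cite[Theorem 1.5.4]{Gin18}, and the description of the kernel to \cite{Gan23}. We prove them directly, by an induction modelled on the intertwining functors of \cite{BB83}. Our contribution is the observation that the twists of $\Xi$ determine the comonad, and the resulting route to the theorems.

\subsection{Outline of Paper}
Section \ref{sec:prelim} states the results we quote and describes $\Gamma$ locally. Section \ref{sec:whittaker} studies the functor $\bV$. Section \ref{sec:proof} computes the comonad and proves both theorems.

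\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}\label{sec:conventions}
We work with cocomplete DG categories and continuous functors, as in \cite{GR17}, except when we pass to a heart $\cC^\heartsuit$ or to the compact objects $\cC^c$. In particular $R\md$ and $R\bimod$ are derived categories. We write $K$ for the fraction field of $R$. For a bimodule, flatness, localization and $\Hom_R$ refer to the \emph{left} action of $R$.

A $G$-category is a module for $\D(G)$, and a $G$-functor is a map of such modules. We refer to \cite{Ber17} for invariants and their identification with coinvariants. Each forgetful functor $\oblv$ is conservative, and has a continuous right adjoint $\Av$ which commutes with $G$-functors. By the triangle identity, $\oblv c$ is a retract of $\oblv\Av\oblv c$. For a unipotent group, $\oblv$ is fully faithful. For weak $T$-invariants, $\Av^{T,w}\oblv=\cO(T)\otimes-$ contains the identity as a summand. Moreover $\Av^{T,w}$ is conservative, since the skyscraper at $1\in T$ has a finite free resolution. Equivalently, the image of $\oblv$ generates.

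\subsection{Reminder on the Hecke Category}\label{sec:hecke}
The $G$-category $\cF:=\D(G/N)^{T,w}$ consists of modules over the universal sheaf $\Dt$ of twisted differential operators on $G/B$, whose center is $R$. We include the usual $\rho$-shift, so that the fiber of $\Dt$ at $-\rho$ is untwisted and the center of $U\LG$ maps isomorphically onto $R^W$. Let $\tau_\mu$ be the functor of tensoring with the line bundle $\cO(\mu)$. It translates supports in $\LTd$ by $\mu$.

Let $\delta\in\cF^\heartsuit$ be the direct image of the free module $R$ from the base point of $G/B$. Evaluation at $\delta$ gives $\Hom_G(\cF,\cC)\simeq\cC^{N,(T,w)}$ for any $G$-category $\cC$. In particular,
\[\cH:=\End_G(\cF)\simeq\D(N\backslash G/N)^{T\times T,w},\]
and $\Psi\mapsto\Psi\delta$ is $t$-exact and conservative. We make $\cH$ monoidal by composition, which is convolution in the reverse order. The order is immaterial, because inversion in $\Gamma$ identifies each category on the right of Theorem \ref{thm:monoidal} with its reverse. Since $R$ acts on $\mathrm{id}_\cF$, it acts on each object of $\cH$ from the left and from the right.

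\begin{Theorem}[{\cite{BZGO20}}]\label{thm:morita}
The functor $\Hom_G(\cF,-)$ is an equivalence from $G$-categories to right $\cH$-module categories.\footnote{It is stated there over $\mathbb C$. The proof applies to split groups over $k$, which is the form used in \cite{Gan22a}.}
\end{Theorem}

The center $Z(G)$ acts trivially on $G/B$ and on $\Dt$. The equivariant structure of any $\Psi\in\cH$ therefore gives an action of $Z(G)$ by automorphisms of $\Psi$. This decomposes $\cH$ according to the character group $\Omega$ of $Z(G)$. Degrees add under composition, and $\tau_\mu$ has degree $\bar t_\mu$. Replacing $G$ by $\widetilde G$ does not change $\cF$, and $\cH$ is the part of the Hecke category of $\widetilde G$ with degrees in $\Omega\subseteq\widetilde X/\Z\Phi$.

\subsection{Reminder on Localization and Whittaker Modules}
Localization $\Loc=\Dt\otimes_{U\LG}-$ and derived global sections form an adjoint pair of $G$-functors
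\[\Loc:\LG\md\rightleftarrows\cF:\Sect.\]
In both categories the compact objects are the bounded complexes with coherent cohomology. Both functors preserve these; for $\Sect$, this follows from properness of the Grothendieck--Springer map. The module $\Sect(\delta)$ is the universal Verma module $U\LG\otimes_{U\LN}k$.

Let $\kappa\supseteq k$ be an algebraically closed field and let $\lambda\in\LTd(\kappa)$. We regard modules over $\D_\lambda:=\Dt\otimes_R\kappa$ as objects of $\cF$ by restriction of scalars. Every $N$-equivariant $\D_\lambda$-module is a union of submodules of finite length. The simple ones are the minimal extensions $L(w,\lambda)$ from the Schubert cells $BwB/B$. Call $\lambda$ \emph{regular antidominant} if $\langle\lambda,\beta^\vee\rangle\notin\Z_{\geq0}$ for all positive roots $\beta$.

\begin{Theorem}[{\cite{BB81}; see also \cite{Mil}}]\label{thm:BB}
For regular antidominant $\lambda$, global sections is a $t$-exact equivalence from $\D_\lambda$-modules to modules over $U\LG\otimes_{R^W}\kappa$. It sends $L(w,\lambda)$ to the simple module of highest weight $w\lambda-\rho$.
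\end{Theorem}

\begin{Theorem}[{\cite{Kos78}; see also \cite[Section 6]{GG02}}]\label{thm:kostant}
The derived functor of Whittaker vectors is a $t$-exact equivalence $\LG\md^{N^-,\psi}\simeq R^W\md$.
\end{Theorem}

Off the open cell $N^-B/N$, the character $\psi$ is nontrivial on every stabilizer in $N^-$. So an $(N^-,\psi)$-equivariant $\D$-module on $G/N$ has zero $!$-restriction to the other cells, and is determined by its restriction to $T$. Since $\Dt=\D_{N^-}\otimes R$ on the open cell $j:N^-\hookrightarrow G/B$, we obtain
\begin{equation}\label{eq:cell}
R\md\xrightarrow{\ \sim\ }\cF^{N^-,\psi},\qquad M\mapsto j_*(e^\psi\otimes M).
\end{equation}
The functors $\tau_\mu$ correspond to the translation action of $X$ on $R\md$.

\subsection{Bimodules Supported on Graphs}
Put $\cO_S:=\cO(\Gamma_S)$, an $\Omega$-graded $R$-bimodule. Let $\cB$ be the abelian category of $\Omega$-graded bimodules which are unions of $\cO_S$-modules, for varying finite $S$. It is closed under sums and subquotients of graded bimodules. Let $\cB^{\fg}$ consist of its finitely generated objects, and let $\cE\subseteq\cB^{\fg}$ consist of those which are projective over $R$.

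For a prime $\pp\subset R$ with residue field $k(\pp)$, let $W_\pp\subseteq\Waff$ be the stabilizer of the corresponding point of $\LTd(k(\pp))$. Its fixed locus is a nonempty rational affine subspace, and $W_\pp$ is the pointwise stabilizer of that subspace. Hence $W_\pp$ is a finite group generated by reflections \cite[V.3.3]{Bou68}.

\begin{Lemma}\label{lem:graphs}
The following hold.
\begin{enumerate}
\item We have $\cO_W=R\otimes_{R^W}R$, and each $\cO_{W_\pp x}$ is free of finite rank over $R$.
\item The forgetful functor from $\cB$ to ordinary left $R$-modules has a right adjoint
\[\bI(M)=\colim_S\Hom_R(\cO_S,M),\qquad\text{and}\qquad\bI(M)_\pp=\bigoplus_{x\in W_\pp\backslash\Wext}\Hom_R(\cO_{W_\pp x},M)_\pp.\]
In particular, $\bI$ is exact and commutes with direct sums.
\item Every object of $\cB^{\fg}$ has a finite resolution by objects of $\cE$.
\end{enumerate}
\end{Lemma}

\begin{proof}
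For a finite reflection group $W'$, the ring $R\otimes_{R^{W'}}R$ is free over $R$ by Chevalley's theorem. It therefore embeds in its generic fiber $\prod_{W'}K$, and so equals $\cO_{W'}$. Twisting the right action by $x$ gives (1).

Two graphs $\Gamma_x$ and $\Gamma_y$ meet over $\pp$ exactly when $W_\pp x=W_\pp y$. Since the graphs are finite over $\LTd$, for any finite union $S$ of such cosets we get
\begin{equation}\label{eq:local}
(\cO_S)_\pp=\prod_{x\in W_\pp\backslash S}(\cO_{W_\pp x})_\pp.
\end{equation}
The first formula in (2) is coinduction, and the second follows from \eqref{eq:local}.

Let $P\in\cB^{\fg}$. By \eqref{eq:local}, after clearing denominators, some finite sum of bimodules $\cO_{W_\pp x}$ maps to $P$ surjectively near $\pp$. By quasi-compactness, $P$ is a quotient of an object of $\cE$. Iterating gives (3), since $R$ has finite global dimension.
\end{proof}

\section{The Whittaker Functor}\label{sec:whittaker}
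We now define $\bV$, show that it is exact with an exact right adjoint, and find its kernel.

\subsection{The Basic Computation}
Every $\Psi\in\cH$ preserves $\cF^{N^-,\psi}$. By \eqref{eq:cell}, this defines a monoidal functor
\[\bV:\cH\to\End(R\md)=R\bimod,\]
compatible with both actions of $R$. The decomposition of $\cH$ gives each $\bV(\Psi)$ an $\Omega$-grading. We also put
\[V:=\Av^{N^-,\psi}[\dim N]:\cF\to R\md.\]
This functor sends $F$ to the direct image of $e^\psi\boxtimes F$ along the action map $N^-\times G/B\to G/B$. That map is affine, so $V$ is right $t$-exact. The same description gives $V(\delta)\simeq R$. Since averaging commutes with $G$-functors,
\begin{equation}\label{eq:module}
V(\Psi F)\simeq\bV(\Psi)\otimes_RV(F).
\end{equation}
In particular $V(\Psi\delta)$ is the left module underlying $\bV(\Psi)$. We abbreviate it to $V(\Psi)$.

Set $\Xi:=\Loc\circ\Sect\in\cH$. It has degree zero, as $Z(G)$ acts trivially on $\LG$. By Section \ref{sec:hecke}, for $\mu,\nu\in\widetilde X$ with $\mu+\nu\in X$ we obtain an object
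\[\Xi_{\mu,\nu}:=\tau_\mu\circ\Xi\circ\tau_\nu\in\cH.\]

\begin{Proposition}\label{prop:basic}
There is an isomorphism of graded bimodules $\bV(\Xi_{\mu,\nu})\simeq\cO_{t_\mu Wt_\nu}$. Moreover, for $F\in\cF$, the complex of vector spaces $V(F)$ depends only on $\Sect(F)\in\LG\md$.
\end{Proposition}

\begin{proof}
The global sections of $j_*(e^\psi\otimes M)$ are $\cO(N^-)\otimes M$, with Whittaker vectors $M$. The center of $U\LG$ acts on them through $R^W\subseteq R$. Thus, under \eqref{eq:cell} and Theorem \ref{thm:kostant}, $\Sect$ becomes restriction of scalars from $R$ to $R^W$. Its left adjoint $\Loc$ must become extension of scalars. Hence $\bV(\Xi)=R\otimes_{R^W}R=\cO_W$, and the twists translate the two factors. The last claim holds because $\Sect$ commutes with averaging.
\end{proof}

\subsection{Compact Generators and the Right Adjoint}

\begin{Proposition}\label{prop:adjoint}
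The following hold.
\begin{enumerate}
\item The objects $\Xi_{\mu,\nu}$ with $\mu,\nu\in X$ compactly generate $\cH$. The subcategory $\cH^c$ consists of the bounded coherent complexes, and it is monoidal.
\item The right adjoint $\bA$ of $V:\cH\to R\md$ is continuous and $t$-exact.
\end{enumerate}
\end{Proposition}

\begin{proof}
Fix $\Psi\in\cH$ and an integer $i$. We first show that
\begin{equation}\label{eq:test}
H^i\RHom(\Xi_{\mu,\nu},\Psi)=0\text{ for all }\mu,\nu\in X\quad\Longrightarrow\quad H^i(\Psi)=0.
\end{equation}
Put $P_\mu:=\Sect(\tau_{-\mu}\Psi\delta)$. As $\nu$ varies, $\Sect(\tau_\nu\delta)$ runs over the copies of $U\LG\otimes_{U\LN}k$ with generator of each possible $T$-weight. Adjunction therefore gives
\[\bigoplus_{\nu\in X}\RHom(\Xi_{\mu,\nu},\Psi)\simeq C^\bullet(\LN,P_\mu).\]
Since $P_\mu$ is a complex of algebraic $N$-representations, $P_\mu\simeq C^\bullet(\LN,\cO(N)\otimes P_\mu)$. The representation $\cO(N)$ is a union of iterated extensions of the trivial one. So the hypothesis of \eqref{eq:test} gives $H^i(P_\mu)=0$ for all $\mu$. On the affine open set where a section of an ample $\cO(\mu)$ is nonzero, the sections of $\Psi\delta$ are $\colim_mP_{-m\mu}$. Such sets cover $G/B$, which proves \eqref{eq:test}.

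Bounded coherent complexes are compact in $\cH$, because they are compact in $\cF$ and taking $T$-invariants is continuous. They include the $\Xi_{\mu,\nu}$, which generate by \eqref{eq:test}, so they are all the compact objects. The unit is coherent, and the functors $\Xi_{\mu,\nu}$ preserve bounded coherent complexes. Hence $\cH^c$ is monoidal.

By Proposition \ref{prop:basic}, $V$ sends our generators to free modules of rank $|W|$. Thus $\bA$ is continuous, and $\RHom(\Xi_{\mu,\nu},\bA M)\simeq M^{\oplus|W|}$. By \eqref{eq:test}, $H^i(\bA M)$ vanishes whenever $H^i(M)$ does.
\end{proof}

\subsection{Exactness and the Kernel}
Let $e_\alpha$ be the endofunctor $\oblv\Av^{Q_\alpha}$ of $\D(G/N)$, formed with the right action. Put
\[E_\alpha:=\Av^{T,w}\circ\,e_\alpha\circ\oblv\in\cH.\]
This functor is left $t$-exact, so $E_\alpha$ is bounded below as an object of $\cH$.

\begin{Lemma}\label{lem:E}
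We have $\bV(E_\alpha)=0$. For a $G$-category $\cC$, the object $E_\alpha$ acts by zero on $\Hom_G(\cF,\cC)$ if and only if $\cC^{Q_\alpha}=0$.
\end{Lemma}

\begin{proof}
Consider a $\D$-module on $G$ which is left $(N^-,\psi)$-equivariant and right $Q_\alpha$-equivariant. It is invariant under right translation by a lift $\dot s_\alpha\in Q_\alpha(k)$ of the simple reflection. Since $T\dot s_\alpha$ misses the open cell, its restriction to $T$ vanishes, and so it is zero. This proves $\bV(E_\alpha)=0$.

On $\Hom_G(\cF,\cC)$, the object $E_\alpha$ acts by the composite of forgetful and averaging functors
\[\cC^{N,(T,w)}\to\cC^N\to\cC^{Q_\alpha}\to\cC^N\to\cC^{N,(T,w)}.\]
The image of the first arrow generates, and the last arrow is conservative. So the composite vanishes exactly when $\oblv\Av^{Q_\alpha}$ vanishes on $\cC^N$. By the triangle identity, this means that $\cC^{Q_\alpha}=0$.
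\end{proof}

Let $\cF_{\dg}\subseteq\cF$ be generated under colimits by the images of the functors $\Psi\circ E_\alpha$, for $\Psi\in\cH$ and $\alpha$ simple. It is stable under $G$ and under $\cH$. By \eqref{eq:module} and Lemma \ref{lem:E}, it is killed by $V$.

\begin{Proposition}\label{prop:exact}
The functor $V$ is $t$-exact on $\cF^N$, so $\bV$ is $t$-exact. A bounded below object of $\cF^N$ is killed by $V$ if and only if it lies in $\cF_{\dg}$.
\end{Proposition}

We treat the simple modules first.

\begin{Lemma}\label{lem:simple}
Let $L=L(w,\lambda)$. Either $L\in\cF_{\dg}$, or $V(L)$ is nonzero and concentrated in degree zero.
\end{Lemma}

\begin{proof}
Both alternatives are preserved by $\tau_\mu$ for $\mu\in X$, so we may assume that $\lambda$ is regular antidominant. We induct on the length of $w$. If $w=1$, then $L=\kappa\otimes_R\delta$ and $V(L)=\kappa$. Otherwise choose a simple reflection $s=s_\alpha$ with $ws<w$.

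Suppose that $\langle\lambda,\alpha^\vee\rangle\in\Z$. A twist by some $\mu\in\widetilde X$ makes $\D_\lambda$ a pullback from $\widetilde G/P_\alpha$, and does not change the underlying $\D$-module of $L$ on $\widetilde G/N$. The support of $L$ is a union of fibers of $G/B\to\widetilde G/P_\alpha$, so the twist of $L$ is the pullback of a simple module. Thus the $\D$-module on $\widetilde G/N$ is right $Q_\alpha$-equivariant. So is $\oblv L\in\D(G/N)$, which is a summand of its direct image. By Section \ref{sec:conventions}, $L$ is a retract of $E_\alpha L$, and so $L\in\cF_{\dg}$.

Suppose that $\langle\lambda,\alpha^\vee\rangle\notin\Z$. Then $s\lambda$ is also regular antidominant, since $s$ permutes the positive roots other than $\alpha$. Put $L':=L(ws,s\lambda)$. Theorem \ref{thm:BB} gives $\Sect(L')\simeq\Sect(L)$. Hence $V(L')\simeq V(L)$ as complexes of vector spaces, by Proposition \ref{prop:basic}. As $\lambda$ is regular, $\Dt\otimes_{R^W}\kappa=\prod_{y\in W}\D_{y\lambda}$. This decomposes $\Xi L'\simeq\Loc\Sect(L)$ into summands, and the summand for $y=1$ is $L$, by Theorem \ref{thm:BB}. So whichever alternative holds for $L'$ holds for $L$.
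\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Say that an object is \emph{built from} a collection if it can be obtained from it by extensions, filtered colimits, retracts and the shift $[-1]$. The $i$-th term of the minimal injective resolution of the regular ring $R$ is the sum of the injective hulls of the $R/\pp$ with $\hgt\pp=i$. Each hull is a union of $R_\pp$-modules of finite length. So $R$ is built from the complexes $\kappa_\pp[-\hgt\pp]$, where $\kappa_\pp$ is an algebraic closure of $k(\pp)$.

Let $F\in\cF^N$ lie in degrees $\geq0$. Then $F$ is built from the objects $\kappa_\pp\otimes_RF[-\hgt\pp]$. These lie in degrees $\geq0$, because $\kappa_\pp$ has Tor-dimension $\hgt\pp$. Consequently $F$ is built from those $L(w,\lambda)$ which occur as subquotients of the cohomology of some $\kappa_\pp\otimes_RF$.

By Lemma \ref{lem:simple}, it follows that $V(F)$ lies in degrees $\geq0$. We already know that $V$ is right $t$-exact, so it is $t$-exact. If $V(F)=0$, then $V(\kappa_\pp\otimes_RF)=\kappa_\pp\otimes_RV(F)=0$. By exactness, $V$ kills every simple module which occurs. These lie in $\cF_{\dg}$ by Lemma \ref{lem:simple}, and hence so does $F$.
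\end{proof}

Write $\cH_{\dg}$ for the degenerate subcategory of $\cH$ defined in the introduction.

\begin{Corollary}\label{cor:nondeg}
The following hold.
\begin{enumerate}
\item The subcategory $\cH_{\dg}$ is a two-sided ideal, generated under colimits by $\cH^c\cap\ker\bV$.
\item A $G$-category $\cC$ is nondegenerate if and only if $\cH_{\dg}$ acts by zero on $\Hom_G(\cF,\cC)$.
\item The functors $\oblv:\cH\rightleftarrows\D(N\backslash G/N):\Av^{T\times T,w}$ preserve the degenerate subcategories. In particular, $\Psi\in\cH$ is degenerate if and only if $\oblv\Psi$ is.
\end{enumerate}
\end{Corollary}

\begin{proof}
A bounded below object is generated by the shifts of the coherent subobjects of its cohomology. If $\bV$ kills the object, it kills these subobjects, by exactness. This proves (1), since $\cH^c$ and $\bV$ are monoidal.

If $\cH_{\dg}$ acts by zero, then so does each $E_\alpha$, and $\cC$ is nondegenerate by Lemma \ref{lem:E}. Conversely, let $\cC$ be nondegenerate and let $c:\cF\to\cC$ be a $G$-functor. By Lemma \ref{lem:E}, $c\Psi E_\alpha=0$ for all $\Psi$ and $\alpha$, so $c$ kills $\cF_{\dg}$. For $\Psi'\in\cH_{\dg}$ we have $\Psi'\delta\in\cF_{\dg}$ by Proposition \ref{prop:exact}. Thus $c\Psi'\delta=0$, and so $c\Psi'=0$.

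The functors in (3) are $t$-exact. Forgetting equivariance and averaging on the right commute with left Whittaker averaging. Averaging on the left preserves the bounded below part of the kernel of $V$ on $\cF^N$, by Proposition \ref{prop:exact} and the $G$-stability of $\cF_{\dg}$. The last claim holds because $\Psi$ is a summand of $\Av^{T\times T,w}\oblv\Psi$.
\end{proof}

\section{Proofs of Theorem \ref{thm:classification} and Theorem \ref{thm:monoidal}}\label{sec:proof}
We compute the comonad $V\bA$, first generically and then everywhere. From it we recover the quotient $\cH_{\nd}=\cH/\cH_{\dg}$, and finally its monoidal structure.

\subsection{The Generic Fiber}
Let $\cH_K\subseteq\cH$ consist of the objects on which the nonzero elements of $R$ act invertibly from the left. Put $K_x:=K\otimes_R\cO_{\{x\}}$. The $K_x$ are simple $(K,R)$-bimodules, and they are pairwise nonisomorphic even after forgetting the grading.

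\begin{Lemma}\label{lem:generic}
There is an equivalence $\cH_K\simeq\prod_{x\in\Wext}K\md$, under which the rank one object $\nabla_x$ of the factor indexed by $x$ satisfies $\bV(\nabla_x)\simeq K_x$ as a graded bimodule.
\end{Lemma}

\begin{proof}
The stratum $N\backslash BwB/N$ is a gerbe over $\dot wT$ with unipotent stabilizers. Its weakly $T\times T$-equivariant $\D$-modules therefore form the category
\[\D(\dot wT)^{T\times T,w}\simeq\prod_XR\md,\]
indexed by the characters of the stabilizer of $\dot w$ in $T\times T$. On each factor, the two actions of $\LT$ differ by $w$ and by the indexing character, up to the shift $w\rho-\rho\in X$. So the factors can be indexed by the $x\in\Wext$ with linear part $w^{-1}$, in such a way that $R\otimes R$ acts on the generator of the factor $x$ through $\cO_{\{x\}}$. Let $\nabla_x$ be the $*$-extension of the module $K$ in that factor.

Choose a regular element $h\in\LT$. The function $(\lambda',\lambda)\mapsto h(\lambda')-h(x\lambda)$ in $R\otimes R$ acts by zero on $\nabla_x$. It acts invertibly on each object of $\cH_K$ extended from another stratum. Hence there are no maps, in any degree, between objects of $\cH_K$ extended from different strata. The $*$-extension functors are fully faithful, and every object is a finite iterated extension of objects in their images. This gives the product decomposition.

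Given $x$, choose $\mu\in X$ with $x\in t_\mu W$, and write $K\otimes_R\Xi_{\mu,0}=\bigoplus_y\nabla_y\otimes_KM_y$. Proposition \ref{prop:basic} gives
\[\bigoplus_{y\in\Wext}\bV(\nabla_y)\otimes_KM_y\simeq\bigoplus_{y\in t_\mu W}K_y.\]
The ring $R\otimes R$ acts on the cohomology of $\bV(\nabla_y)$ through $\cO_{\{y\}}$. Therefore $\bV(\nabla_x)\otimes_KM_x\simeq K_x$, and both tensor factors are one dimensional. After shifting $\nabla_x$ if necessary, $\bV(\nabla_x)\simeq K_x$.
\end{proof}

\subsection{Computation of the Comonad}

\begin{Theorem}\label{thm:comonad}
The functor $\bV$ maps $\cH^\heartsuit$ into $\cB$. For every ordinary $R$-module $M$, the map
\[\theta_M:\bV\bA(M)\to\bI(M)\]
adjoint to the counit $V\bA(M)\to M$ is an isomorphism.
\end{Theorem}

\begin{proof}
Put $C:=\bV\bA(R)$. By Propositions \ref{prop:adjoint} and \ref{prop:exact}, the $R$-linear functor $V\bA$ is continuous and $t$-exact. So it is $C\otimes_R-$, and \emph{$C$ is flat}. By Lemma \ref{lem:generic},
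\[\RHom(\nabla_x,\bA K)=\RHom_R(K,K)=K.\]
Hence $\bA K\simeq\bigoplus_x\nabla_x$, and
\begin{equation}\label{eq:generic}
C\subseteq K\otimes_RC\simeq\bigoplus_{x\in\Wext}K_x.
\end{equation}
In particular $C\in\cB$. Each $\bV\bA(M)$ is a quotient of a sum of copies of $C$, so it lies in $\cB$. For $\Psi\in\cH^\heartsuit$, the unit map $\bV(\Psi)\to\bV\bA(V\Psi)$ is injective by the triangle identity. This proves the first claim.

Both $\bV\bA$ and $\bI$ are exact and commute with sums, so it remains to treat $\theta:=\theta_R$. Let $S=t_\mu Wt_\nu$ with $\mu,\nu\in\widetilde X$ and $\mu+\nu\in X$. By Proposition \ref{prop:basic}, any $\phi\in\Hom_R(\cO_S,R)$ is adjoint to a map $g:\Xi_{\mu,\nu}\to\bA R$. Then $\theta\circ\bV(g):\cO_S\to\bI(R)$ is the map in $\cB$ adjoint to $\phi$, which sends $1$ to $\phi$. Thus
\begin{equation}\label{eq:image}
\Hom_R(\cO_{S'},R)\subseteq\theta(C)\qquad\text{for every subset }S'\subseteq t_\mu Wt_\nu.
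\end{equation}

Let $\pp$ have height at most one. Then $W_\pp$ is either trivial or generated by the reflection in a hyperplane $\langle-,\beta^\vee\rangle=m$, with $\beta$ a root and $m\in\Z$. Every such hyperplane contains a point of $\widetilde X$. In both cases $W_\pp\subseteq t_\mu Wt_{-\mu}$ for some $\mu\in\widetilde X$. So each coset $W_\pp x$ lies in a set $t_\mu Wt_\nu$, and $\mu+\nu\in X$ because this set contains $x\in\Wext$. By \eqref{eq:image} and Lemma \ref{lem:graphs}(2), $\theta_\pp$ is surjective.

For $\pp=0$, the source and target of $\theta_\pp$ are both the multiplicity free sum $\bigoplus_xK_x$. So $\theta$ is generically bijective, and it is injective by \eqref{eq:generic}. As $\bI(R)$ is torsion free, we obtain inclusions
\[C\subseteq\bI(R)\subseteq\bigcap_{\hgt\pp=1}C_\pp\]
inside $K\otimes_RC$. Finally, tensoring the exact sequence $0\to R\to K\to\bigoplus_{\hgt\pp=1}K/R_\pp$ with the flat module $C$ shows that this intersection is $C$.
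\end{proof}

\subsection{The Nondegenerate Quotient}
By Corollary \ref{cor:nondeg}(1), $\cH_{\nd}$ is monoidal, and it is the ind-completion of the Verdier quotient $\cH^c/(\cH^c\cap\ker\bV)$. The $t$-structure of $\cH^c$ descends to this Verdier quotient. Indeed, consider a map from $\Psi$ in degrees $\leq0$ to $\Psi'$ in degrees $>0$. It is given by a roof $\Psi\leftarrow\Psi''\to\Psi'$ whose left arrow is inverted by $\bV$. Since $\bV$ is $t$-exact, we may replace $\Psi''$ by its truncation in degrees $\leq0$, and so the map is zero.

The resulting $t$-structure is bounded, so the Verdier quotient is idempotent complete and equals $\cH^c_{\nd}$. Let $\cA$ be its heart. Ind-extension gives a $t$-structure on $\cH_{\nd}$ with heart $\Ind(\cA)$, for which $\cH\to\cH_{\nd}$ is $t$-exact.

\begin{Proposition}\label{prop:derived}
The functor $\bV$ induces an equivalence $\cA\simeq\cB^{\fg}$, and the realization functor $D^b(\cA)\to\cH^c_{\nd}$ is an equivalence.
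\end{Proposition}

\begin{proof}
On $\cA$, the functor $V$ is exact and faithful, with finitely generated values. So $\cA$ is noetherian, each object of $\Ind(\cA)$ is the union of its subobjects in $\cA$, and $V$ is exact and faithful on $\Ind(\cA)$. The objects $\bA M$ are right orthogonal to $\cH_{\dg}$, so $\bA$ remains right adjoint to $V$ after passing to $\cH_{\nd}$.

By Beck's theorem for ordinary categories, both $\Ind(\cA)$ and $\cB$ are comonadic over $R$-modules. By Theorem \ref{thm:comonad}, $\bV$ is a functor between them which induces an isomorphism of comonads. Hence $\Ind(\cA)\simeq\cB$. Taking noetherian objects gives $\cA\simeq\cB^{\fg}$.

For the second claim, by \cite[Proposition 3.1.16]{BBD82}, it suffices to show that any map $f:\Psi'\to\Psi[i]$, with $\Psi,\Psi'\in\cA$ and $i>0$, is killed by a monomorphism out of $\Psi$ in $\cA$. Embed $V(\Psi)$ in an injective $R$-module $M$. The adjoint map $\Psi\to\bA M$ is a monomorphism in $\Ind(\cA)$. It kills $f$, because
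\[\Hom(\Psi',\bA M[i])=\operatorname{Ext}^i_R(V\Psi',M)=0.\]
Since $\Psi'$ is compact, $f$ already vanishes in some subobject of $\bA M$ which contains $\Psi$ and lies in $\cA$.
\end{proof}

\subsection{Monoidality}
The next proposition reduces all higher coherences to the ordinary category $\cE$.

\begin{Proposition}\label{prop:monoidal}
Let $\cC$ be a compactly generated, $\Omega$-graded monoidal category. Assume that:
\begin{enumerate}
\item $\cC^c$ is a monoidal subcategory, and is the bounded derived category of the heart of a $t$-structure;
\item there is a monoidal functor $U:\cC\to R\bimod$ which is $t$-exact on $\cC^c$ and which, together with the grading, identifies this heart with $\cB^{\fg}$.
\end{enumerate}
Then $\cE$ is monoidal under $\otimes_R$, and there is a monoidal equivalence
\[\Ind\big(K^b(\cE)/\{\text{acyclic complexes}\}\big)\simeq\cC\]
extending the inclusion of $\cE$ in the heart.
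\end{Proposition}

\begin{proof}
Mapping spaces between objects of a heart are discrete, so $\cE$ is a full subcategory of the $\infty$-category $\cC^c$. For $P,P'\in\cE$, the derived tensor product $P\otimes_RP'$ lies in degree zero and is projective over $R$. Since $U$ is $t$-exact and conservative on $\cC^c$, the subcategory $\cE$ is closed under the product of $\cC$. For the same reason it contains the unit. The functor $U$ identifies the induced monoidal structure on the ordinary category $\cE$ with the tensor product of graded bimodules.

The DG category $K^b(\cE)$ of bounded complexes is the stable envelope of the additive category $\cE$. By the monoidal form of its universal property \cite[Sections 4.8.1--4.8.2]{Lur17}, the inclusion extends to an exact $k$-linear monoidal functor $K^b(\cE)\to\cC^c$. Its underlying functor is the natural one to $D^b(\cB^{\fg})$. The subcategory $\cE\subseteq\cB^{\fg}$ is closed under extensions and kernels of surjections. So, by Lemma \ref{lem:graphs}(3), this functor is the Verdier quotient by the acyclic complexes. These form its kernel, hence a two-sided ideal, and the induced equivalence from the quotient is monoidal. Now ind-complete.
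\end{proof}

\subsection{Conclusion of the Proofs}

\begin{proof}[Proof of Theorem \ref{thm:monoidal}]
By Propositions \ref{prop:adjoint} and \ref{prop:derived}, the pair $(\cH_{\nd},\bV)$ satisfies the hypotheses of Proposition \ref{prop:monoidal}. We check that $\IndCoh(\Gamma)$, graded by the map $\Gamma\to\Omega$, does as well. Its compact objects form the category
\[\colim_SD^b(\text{finitely generated }\cO_S\text{-modules})=D^b(\cB^{\fg});\]
see \cite[Volume II, Chapter 3, Section 1]{GR17}. They include the unit. Convolution preserves them, since it is $!$-pullback along a base change of the diagonal of the smooth scheme $\LTd$, followed by an ind-finite pushforward. The action on $\IndCoh(\LTd)\simeq R\md$ gives a monoidal functor to $R\bimod$, namely global sections shifted by $[-\dim T]$. So the hypotheses hold once the $t$-structure is shifted by $\dim T$.

Both categories are therefore monoidally equivalent to the category in Proposition \ref{prop:monoidal}, compatibly with the identifications of their compact objects with $D^b(\cB^{\fg})$. This proves \eqref{eq:first}.

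We obtain \eqref{eq:second} by de-equivariantization. The monad $\Av^{T,w}\oblv$ on $\cF$ is the algebra $A=\bigoplus_{\mu\in X}\tau_\mu$ in $\cH$. As $\Av^{T,w}$ is continuous and conservative, $\D(G/N)$ is the category of $A$-modules in $\cF$. Hence $\D(N\backslash G/N)=\End_G(\D(G/N))$ is the monoidal category of $A$-bimodules in $\cH$. Its free and forgetful functors are the two functors of Corollary \ref{cor:nondeg}(3). That corollary and the bar resolution show that a bimodule is degenerate exactly when its underlying object lies in $\cH_{\dg}$. Therefore
\[\D(N\backslash G/N)_{\nd}\simeq A\bimod(\cH_{\nd}).\]

The algebra $A$ is determined by the monoidal functor $X\to\cE$, $\mu\mapsto\cO_{\{t_\mu\}}$, given by the translation action. So \eqref{eq:first} takes $A$ to the algebra $A'$ given by the dualizing sheaf of the subgroupoid $X\times\LTd$ of $\Gamma$. By descent, $A'$-modules and $A'$-bimodules in $\IndCoh(\Gamma)$ are ind-coherent sheaves on $X\backslash\Gamma$ and on
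\[X\backslash\Gamma/X=\LTd/X\times_{\coarse}\LTd/X,\]
respectively. The identification of bimodules is monoidal, since both sides act on $\IndCoh(X\backslash\Gamma)$ as its category of right $\IndCoh(\Gamma)$-linear endofunctors. This gives \eqref{eq:second}. On both sides the $t$-structure is detected by forgetting the bimodule structure, so \eqref{eq:second} is also $t$-exact up to a shift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
By Theorem \ref{thm:morita} and Corollary \ref{cor:nondeg}(2), nondegenerate $G$-categories form the full sub-2-category of right $\cH$-modules on which the ideal $\cH_{\dg}$ acts by zero. This is the 2-category of right $\cH_{\nd}$-modules. Apply \eqref{eq:first}, and use inversion in $\Gamma$ to pass from right modules to left modules.
\end{proof}

\end{document}
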